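# Neutral coated inclusions of arbitrary shape: confocal rigidity and its plasmonic exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coated inclusion is neutral if it disturbs no uniform applied field. Using the static Green operator, it is shown that a neutral inclusion in $\mathbb R^d$, $d\ge3$, consists of two confocal ellipsoids whenever the core-to-shell permittivity ratio $\kappa\neq1$ lies outside the interval $(1-d,0)$. No smoothness of the interfaces is required. This proves the conjecture of Kang, Lee and Sakaguchi on neutral inclusions, and their conjecture on the associated overdetermined boundary value problem. Inside the excluded interval, rigidity for a smooth core in $\mathbb R^3$ can fail only at eigenvalues of a polynomially compact operator. It does fail, for a suitable convex core and shell, at every $\kappa\in(-2,-1)$.

## 1. Introduction

### 1.1. Static Born equation for neutral inclusions

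Let a core $D$ be embedded in a larger body $\Omega\subset\mathbb R^d$, $d\ge3$, with shell $S=\Omega\smallsetminus\overline D$. We call $(D,\Omega)$ a *coated inclusion* if:

1. both sets are bounded and open, each is the interior of its closure, their boundaries have zero volume, and $\varnothing\ne\overline D\subset\Omega$;
2. both $D$ and $\mathbb R^d\smallsetminus\overline D$ are connected;
3. the set $\mathbb R^d\smallsetminus\overline\Omega$ has finitely many components.

These conditions hold for any two nested bounded Lipschitz domains with a connected shell.

The core and the shell are isotropic. After dividing by the permittivity (or conductivity) of the shell, we have $\epsilon=\kappa\ne1$ in $D$ and $\epsilon=1$ in $S$. In the host medium we have $\epsilon=I+B$, where $B$ is a constant symmetric matrix. Complex values are allowed.

The inclusion is *neutral* if, for each $e\in\mathbb C^d$, the equation $\nabla\cdot(\epsilon\nabla u)=0$ has a solution $u\in H^1_{\rm loc}(\mathbb R^d)$ with $u=e\cdot x$ outside $\overline\Omega$. In terms of the polarization $p=(\kappa-1)1_D\nabla u$, the equation reads
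$$
\Delta u=\nabla\cdot(1_\Omega Be-p)\ \text{ in }\mathbb R^d,\qquad \nabla u=-\lambda p\ \text{ in }D,\qquad \lambda:=\frac1{1-\kappa}. \tag{1.1}
$$
A perfectly conducting core ($\kappa=\infty$) is described by (1.1) with $\lambda=0$ and some $p\in L^2$ vanishing outside $D$.

Inverting the Laplacian turns (1.1) into the zero-frequency Born equation. Its Green operator is $-1_D\Gamma 1_D$, where $\Gamma=\nabla\Delta^{-1}\nabla\cdot$ is a strongly singular integral operator.

Concentric balls are neutral in a suitable host [9], and so are confocal ellipsoids [15, 17]. These examples underlie the optimality of the Hashin–Shtrikman bounds and the design of plasmonic cloaks [1]. The *neutral inclusion problem* asks whether there are any others. Kang, Lee and Sakaguchi [12] (see also the survey [10]) conjectured that there are none in three dimensions, for ordinary conductivities $0\le\kappa\le\infty$.

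### 1.2. Statement of results and plan of proof

**Theorem 1.1** (Confocal rigidity). *Let $\kappa\in\mathbb C\cup\{\infty\}$, with $\kappa\ne1$ and $\kappa\notin(1-d,0)$. If a coated inclusion is neutral, then $D$ and $\Omega$ are confocal ellipsoids. If the host is isotropic, they are concentric balls.*

Throughout, we write
$$
c=\frac{|\Omega|}{|D|}>1,\qquad \rho=1_\Omega-c\,1_D,\qquad U=\Delta^{-1}\rho .
$$
Here $U\in C^1\cap H^2_{\rm loc}$ is the Newtonian potential that vanishes at infinity.

**Theorem 1.2** (Overdetermined potentials). *Let $(D,\Omega)$ be a coated inclusion. Suppose that $\nabla U=0$ outside $\overline\Omega$, and that the Hessian $\nabla\nabla U$ equals a constant matrix $A$ in $D$. Then $D$ and $\Omega$ are confocal ellipsoids, determined by $A$ up to a common translation and dilation.*

*In particular, this conclusion holds if $D$ and $\Omega$ are Lipschitz, $A$ is real symmetric, and some $w\in H^2(S)$ solves*
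$$
\Delta w=1\ \text{ in }S,\qquad \nabla w=0\ \text{ on }\partial\Omega,\qquad \nabla w=Ax+b\ \text{ on }\partial D. \tag{1.2}
$$

For the third result, let $d=3$. Let $\mathscr H(D)$ be the space of harmonic vector fields in $H^1(D)$ modulo constants, with the Dirichlet inner product. We use the convention $(\nabla\mathbf v)_{ij}=\partial_jv_i$, and inner products are conjugate-linear in the first argument. Define a bounded self-adjoint operator $T$ on $\mathscr H(D)$ by
$$
\langle\nabla T\mathbf v,\nabla\boldsymbol\phi\rangle_D=\langle\nabla\cdot\mathbf v,\nabla\cdot\boldsymbol\phi\rangle_D-\langle(\nabla\mathbf v)^{\mathsf T},\nabla\boldsymbol\phi\rangle_D. \tag{1.3}
$$

**Theorem 1.3** (Compact polynomial and plasmonic exceptions). *The following statements hold in $\mathbb R^3$.*

- **Polynomial compactness.** *If $\partial D$ is smooth, then $T^3-T$ is compact. If such a $D$ is the core of a neutral inclusion that is not a confocal pair, then $-\kappa$ is an eigenvalue of $T$ in $(0,2)$. For a given core, these exceptional ratios can accumulate only at $\kappa=0$ and $\kappa=-1$.*
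- **Failure of rigidity.** *For every $\kappa\in(-2,-1)$ there is a neutral inclusion, bounded by strictly convex $C^2$ surfaces of revolution, that is not a confocal pair. It can be realized with a positive core, a negative shell and a positive definite host.*
- **Isotropic hosts.** *For every integer $n\ge2$, there are such examples with an isotropic host and with $\kappa$ arbitrarily close to $-1-1/n$.*

The conjecture of [12] is contained in Theorem 1.1. Theorem 1.3 shows that the endpoint $\kappa=-2$ is sharp in three dimensions. We do not decide whether exceptions occur for $-1\le\kappa<0$, a range outside the conjecture.

The closest earlier results known to us are the following.

- In the plane, confocal rigidity is due to Milton and Serkov [18] for insulating or perfectly conducting cores, and to Kang and Lee [11] for finite conductivities.
- In three dimensions, Kang, Lee and Sakaguchi [12] derived (1.2) from neutrality when $\kappa>1$. They solved (1.2) when $A$ is scalar. This left open anisotropic hosts, and also isotropic hosts with $\kappa<1$. The vector field $\mathbf w$ of §2, and the use of its divergence and curl, come from their work. Recently, Eom *et al.* [6] characterized ellipsoids in a related model, where an imperfect interface replaces the shell.
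- Theorem 1.2 is a two-body version of the characterization of ellipsoids by quadratic interior potentials [3, 4], which is central to the Eshelby and Pólya–Szegő conjectures [13, 16]. Comparison with an ellipsoid having the same quadratic data is borrowed from the obstacle problem [5, 7, 16].

Our bound on $\Gamma$ in §2 and our use of polynomial compactness in §4 follow Zhou's analysis of electromagnetic scattering [21]. There the static Green operator is controlled by Fourier analysis, and a transversality constraint removes spurious spectrum. A reduction to the boundary then shows that a polynomial in the operator is compact.

In §2 we find the transversality constraints hidden in neutrality, and use them to reduce Theorem 1.1 to Theorem 1.2. The latter is proved in §3. In §4, polynomial compactness supplies isolated eigenvalues, along which we deform confocal spheroids to prove Theorem 1.3.

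## 2. Transversality conditions and energy identity

### 2.1. Fourier analysis of the polarization

The operator $\Gamma$ is the Fourier multiplier $qq^{\mathsf T}/|q|^2$. It is the orthogonal projection of $L^2(\mathbb R^d;\mathbb C^d)$ onto gradient fields, and we let it act on the rows of matrix fields. Norms and inner products without subscripts are taken over $\mathbb R^d$.

If matrix fields $X,Y$ lie in the range of $\Gamma$, their Fourier transforms have the form $aq^{\mathsf T}$ and $bq^{\mathsf T}$. Plancherel's identity gives $\langle X^{\mathsf T},Y\rangle=\langle\operatorname{tr}X,\operatorname{tr}Y\rangle$, or equivalently
$$
\langle X,Y\rangle=\langle\operatorname{tr}X,\operatorname{tr}Y\rangle+\langle X-X^{\mathsf T},Y\rangle. \tag{2.1}
$$

For the rest of this section the inclusion is neutral. Since $u-e\cdot x$ has compact support, we may test (1.1) against the coordinate functions. This yields
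$$
\int_Dp=|\Omega|Be. \tag{2.2}
$$

**Lemma 2.1** (Non-degeneracy of the host). *The matrix $B$ is invertible.*

*Proof.* Suppose $Be=0$. Then $u-e\cdot x$ is harmonic on the connected set $\mathbb R^d\smallsetminus\overline D$ and vanishes near infinity. It therefore vanishes on that set, so $\int_D\nabla u=|D|e$. But (1.1) and (2.2) give $\int_D\nabla u=0$. Hence $e=0$. ∎

Let $u_i,p_i$ correspond to the applied field $B^{-1}e_i$, where $e_1,\dots,e_d$ is the standard basis. Put $w_i=u_i-(B^{-1}e_i)\cdot x$. Then $\mathbf w=(w_1,\dots,w_d)$ lies in $H^1(\mathbb R^d)$ and vanishes outside $\overline\Omega$.

Let $P$ be the matrix with rows $p_i$, and define
$$
\Pi=c\,1_DI-P,\qquad X=\Gamma\Pi,\qquad A=-\lambda cI-B^{-1}. \tag{2.3}
$$
The field $\Pi$ vanishes outside $D$, and $\int\Pi=0$ by (2.2). The matrix $A$ is symmetric. Since $1_\Omega I-P=\rho I+\Pi$ and $\Gamma(\rho I)=\nabla\nabla U$, equation (1.1) becomes
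$$
\nabla\mathbf w=\nabla\nabla U+X\ \text{ in }\mathbb R^d,\qquad \nabla\mathbf w=A+\lambda\Pi\ \text{ in }D. \tag{2.4}
$$

**Proposition 2.2** (Transversality and energy). *Almost everywhere in $\mathbb R^d$,*
$$
\operatorname{tr}X=\lambda\operatorname{tr}\Pi,\qquad X-X^{\mathsf T}=\lambda(\Pi-\Pi^{\mathsf T}). \tag{2.5}
$$
*Moreover,*
$$
\|\Gamma\Pi\|^2=\lambda\|\Pi\|^2. \tag{2.6}
$$

*Proof.* The field $X$ is harmonic outside $\overline D$. Outside $\overline\Omega$ it equals $-\nabla\nabla U$, which is symmetric and trace-free there. By analytic continuation, $X$ is symmetric and trace-free on all of $\mathbb R^d\smallsetminus\overline D$. This proves (2.5) outside the core.

In $D$, the antisymmetric parts of (2.4) give the second identity of (2.5). The traces give
$$
\operatorname{tr}X=(\operatorname{tr}A+c-1)+\lambda\operatorname{tr}\Pi\quad\text{in }D.
$$
The constant in parentheses vanishes, because $\int\Pi=0$ and
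$$
\int_D\operatorname{tr}X=\int_{\mathbb R^d}(\nabla\cdot\mathbf w-\rho)=0. \tag{2.7}
$$

Now pair both equations of (2.4) with $\Pi$. Using $\int\Pi=0$ and $\langle\Pi,X\rangle=\|X\|^2$, we obtain
$$
\lambda\|\Pi\|^2=\langle\Pi,\Gamma(\rho I)\rangle+\|X\|^2=\langle\operatorname{tr}X,\rho\rangle+\|X\|^2 .
$$
The function $\operatorname{tr}X$ vanishes outside $\overline D$, and $\rho$ is constant in $D$. Thus $\langle\operatorname{tr}X,\rho\rangle=0$ by (2.7). ∎

### 2.2. Uniformity of the field in the core

**Proposition 2.3** (Reduction to potentials). *The hypotheses of Theorem 1.2 hold, with the matrix $A$ of (2.3), if $\kappa\notin(1-d,0)$ or if $\Pi=0$.*

*Proof.* We first show that $X=\lambda\Pi$. This is clear if $\Pi=0$, so suppose $\Pi\ne0$.

Since $\Gamma$ is an orthogonal projection, (2.6) forces $\lambda\in[0,1]$. If $\lambda=0$, it gives $X=0$. If $\lambda=1$, it gives $X=\Pi$. In both cases $X=\lambda\Pi$. The range $1/d<\lambda<1$ corresponds to $\kappa\in(1-d,0)$, so it remains to exclude $0<\lambda\le1/d$.

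Splitting a matrix $F$ into scalar, trace-free symmetric and antisymmetric parts shows that
$$
|\operatorname{tr}F|^2+\tfrac12|F-F^{\mathsf T}|^2\le d\,|F|^2 .
$$
As $d\ge3$, equality holds only for scalar $F$. By (2.6), (2.1) and (2.5),
$$
\lambda\|\Pi\|^2=\|X\|^2=\lambda^2\left(\|\operatorname{tr}\Pi\|^2+\tfrac12\|\Pi-\Pi^{\mathsf T}\|^2\right)\le d\lambda^2\|\Pi\|^2 .
$$
So $0<\lambda\le1/d$ implies $\lambda=1/d$ and $\Pi=\varphi I$ for a scalar function $\varphi$.

By (2.4), each row $\varphi e_i$ is then a gradient in $D$. Hence $\partial_j\varphi=0$ for all $j\ne i$, and varying $i$ shows that $\varphi$ is constant on the connected set $D$. Its mean is zero, which contradicts $\Pi\neq0$.

Thus $X=\lambda\Pi$, and (2.4) gives $\nabla\nabla U=A$ in $D$. It also shows that $\mathbf w-\nabla U$ is constant outside $\overline D$. The constant is zero, by decay at infinity. Therefore $\nabla U=0$ outside $\overline\Omega$. ∎

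**Remark.** Identity (2.6) says that $-\lambda$ is a Rayleigh quotient of the static Green operator, unless the polarization is uniform. It is an analogue of the equality case in the trace bounds for two-phase composites [17, 19]. The lower bound $\Gamma\ge0$ handles $\kappa>1$, and the upper bound $\Gamma\le I$ handles $0\le\kappa<1$. □

## 3. Overdetermined potentials and confocal rigidity

### 3.1. Existence theorem for comparison ellipsoids

For $\alpha_1,\dots,\alpha_d>0$ and $t\ge0$, put
$$
Q_t(x)=1-\sum_j\frac{x_j^2}{\alpha_j+t},\qquad E_t=\{Q_t>0\},\qquad g(t)=\prod_j(\alpha_j+t)^{1/2}.
$$
The classical formula for the potential of an ellipsoid (see [3]) is
$$
\Delta^{-1}1_{E_\tau}=-\frac{g(\tau)}4\int_\tau^\infty\max(Q_t,0)\,\frac{dt}{g(t)} .
$$
The confocal pair $(E_0,E_1)$ has volume ratio $g(1)/g(0)$. Its potential is therefore
$$
U_*=\frac{g(1)}4\int_0^1\max(Q_t,0)\,\frac{dt}{g(t)}. \tag{3.1}
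$$

Let $q_*$ be the quadratic polynomial obtained by replacing $\max(Q_t,0)$ with $Q_t$ in (3.1). The following properties can be read off from (3.1). They persist for rotated and dilated pairs $(D_*,\Omega_*)$.

- **(a)** $U_*\ge\max(q_*,0)$ and $\Delta U_*\le1$ in $\mathbb R^d$.
- **(b)** $U_*=q_*$ in $D_*$, $U_*=0$ outside $\Omega_*$, and $U_*(0)>0$.
- **(c)** $x\cdot\nabla U_*(x)<0$ for $x\in\Omega_*\smallsetminus\{0\}$.

The next lemma is a form of the known optimality of coated ellipsoids [19]. We include a short proof.

**Lemma 3.1** (Prescribed Hessian). *Every negative definite real symmetric matrix is the Hessian of $q_*$ for some confocal pair.*

*Proof.* After a rotation, the matrix is $-\operatorname{diag}(a_1,\dots,a_d)$ with all $a_i>0$. Set $\beta_i=1/(1+\alpha_i)\in(0,1)$ and
$$
F(\beta)=\int_0^1\Big(\prod_j(1-\beta_j\tau)^{-1/2}-1\Big)\frac{d\tau}\tau .
$$
The substitution $t=1-\tau$ shows that $\partial_i^2q_*=-\beta_i\,\partial F/\partial\beta_i$. It thus suffices to find a critical point in $(0,1)^d$ of
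$$
J(\beta)=F(\beta)-\sum_ia_i\log\beta_i .
$$

Regard $J$ as a function on $(0,1]^d$ with values in $[0,\infty]$. It is lower semicontinuous by Fatou's lemma, and it tends to infinity if any $\beta_i\to0$. It therefore attains a finite minimum. Moreover,
$$
\frac{\partial F}{\partial\beta_i}\ge\frac12\int_0^1(1-\beta_i\tau)^{-3/2}\,d\tau\longrightarrow\infty\qquad(\beta_i\to1),
$$
so no coordinate of a minimizer equals $1$. ∎

### 3.2. Uniqueness theorem for arbitrary shapes

*Proof of Theorem 1.2.* The function $U$ has compact support. The set $\mathbb R^d\smallsetminus\Omega$ is the closure of $\mathbb R^d\smallsetminus\overline\Omega$. Hence $\nabla U=0$ on it, and $U$ takes only finitely many values there. On $\overline D$, the function $U$ and its gradient agree with a quadratic polynomial $q$ and its gradient. Also $\operatorname{tr}A=1-c$.

*Step 1: $A$ is negative definite.* For a real unit vector $e$, integration by parts gives
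$$
\|\nabla\partial_eU\|^2=\int\rho\,\partial_e^2U=\int_{\mathbb R^d}\partial_e^2U-c|D|\,e\cdot Ae=-|\Omega|\,e\cdot Ae .
$$
The left side is positive, since $U$ is compactly supported and not identically zero.

*Step 2: the centre of $q$ lies in $\overline D$.* On the connected open set $\mathbb R^d\smallsetminus\overline D$, the function $U$ is subharmonic and non-constant. Its global maximum $m$ is therefore not attained there. Hence $m>0$, and $m$ is attained at a point of $\overline D$, where $\nabla q=\nabla U=0$. Taking this point as the origin, we have
$$
0\in\overline D,\qquad q(x)=m+\tfrac12x\cdot Ax .
$$

Choose any confocal pair centred at $0$ with Hessian $A$, as Lemma 3.1 permits. Dilate it so that $q_*=q$, and call the result $(D_*,\Omega_*)$. Its volume ratio is $1-\operatorname{tr}A=c$.

*Step 3: $U\le U_*$.* For $s\ge1$, put
$$
U_s(x)=s^2U_*(x/s),\qquad M(s)=\max(U-U_s).
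$$
By (a), we have $U_s\ge\max\big(q+(s^2-1)m,\,0\big)$ and $\Delta U_s\le1$. The function $M$ is continuous and vanishes for large $s$.

Suppose $M(1)>0$. We can then choose $s\ge1$ such that $M(s)$ is positive and is not a value of $U$ on $\mathbb R^d\smallsetminus\Omega$. Let $K$ be the non-empty compact set on which $U-U_s=M(s)$.

The set $K$ misses $\overline D$, where $U=q\le U_s$. If $y\in K\smallsetminus\Omega$, then $y\ne0$ and $\nabla U_s(y)=\nabla U(y)=0$. By (b) and (c), this gives $U_s(y)=0$. Then $U(y)=M(s)$, contrary to the choice of $s$.

Thus $K\subset S$. In $S$ we have $\Delta(U-U_s)=1-\Delta U_s\ge0$, so $K$ is open by the strong maximum principle. A non-empty compact set cannot be open in $\mathbb R^d$. Hence $M(1)=0$.

*Step 4: the cores.* In $D_*$ we have $U-q\le U_*-q=0$, with equality at the origin. The function $U-q$ is subharmonic, because $\Delta(U-q)=\rho+c-1\ge0$. Hence $U=q$ in $D_*$. It follows that $\rho=1-c$ almost everywhere in $D_*$, that is,
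$$
|D_*\smallsetminus D|=0 .
$$

*Step 5: the outer bodies.* On the connected open set $G=\mathbb R^d\smallsetminus\overline{\Omega_*}$ we have $U\le0$. Its zero set in $G$ is non-empty and relatively closed.

At any such zero $y$ we have $\nabla U(y)=0$. This excludes $y\in\overline D$, where $\nabla U(y)=Ay\ne0$. So $U$ is subharmonic near $y$, and hence vanishes near $y$. Therefore $U=0$ throughout $G$. Since $\rho\neq0$ in $\Omega$, we get
$$
|\Omega\smallsetminus\Omega_*|=0 .
$$

Steps 4 and 5 give
$$
|\Omega_*|\ge|\Omega|=c|D|\ge c|D_*|=|\Omega_*| .
$$
The two pairs thus agree up to null sets. All four sets are the interiors of their closures, so $D=D_*$ and $\Omega=\Omega_*$. The comparison pair was an arbitrary one with Hessian $A$, which proves uniqueness up to translation and dilation.

Finally, let $w$ solve (1.2). Extend $\nabla w$ by $Ax+b$ in $D$ and by zero outside $\Omega$. The result is a compactly supported $H^1$ field with symmetric gradient. Its divergence $1_\Omega-(1-\operatorname{tr}A)1_D$ has integral zero, and so equals $\rho$. The field is therefore $\nabla U$, and the first part applies. ∎

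*Proof of Theorem 1.1.* Combine Proposition 2.3 with Theorem 1.2. If $B$ is scalar, then so is $A$, and hence $A=(1-c)I/d$. Concentric balls of volume ratio $c$ have this Hessian, so the uniqueness statement identifies the pair. ∎

## 4. Polynomial compactness and plasmonic exceptions

From now on $d=3$, and $\nu$ denotes the outward unit normal of $D$ or $\Omega$.

### 4.1. Boundary reduction and the compact polynomial $T^3-T$

Consider the Günter derivative
$$
\mathcal M\mathbf v=(\nabla\cdot\mathbf v)\nu-(\nabla\mathbf v)^{\mathsf T}\nu,\qquad (\mathcal M\mathbf v)_i=\sum_j(\nu_i\partial_j-\nu_j\partial_i)v_j .
$$
It involves only tangential derivatives. Integration by parts turns the right side of (1.3) into $\int_{\partial D}\overline{\mathcal M\mathbf v}\cdot\boldsymbol\phi$. Thus $T\mathbf v$ is the harmonic field determined by
$$
\partial_\nu(T\mathbf v)=\mathcal M\mathbf v\quad\text{on }\partial D. \tag{4.1}
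$$

Fix $0<\gamma<1$, and identify harmonic fields with their boundary traces.

**Proposition 4.1** (Compact polynomial). *Let $\partial D$ be smooth. Then $T^3-T$ is compact on $\mathscr H(D)$, and on $C^{2,\gamma}(\partial D)$ modulo constants. In either space, each spectral point $\mu\notin\{0,\pm1\}$ is an isolated eigenvalue of finite multiplicity, with smooth eigenfields and no Jordan blocks.*

*Proof.* The Neumann-to-Dirichlet map is a classical pseudodifferential operator with principal symbol $|\zeta|^{-1}$, where $\zeta\perp\nu$ [20]. By (4.1), $T$ has order zero and principal symbol
$$
\sigma=i(\nu\zeta^{\mathsf T}-\zeta\nu^{\mathsf T})/|\zeta| .
$$
Since $\sigma^3=\sigma$, the operator $T^3-T$ has order $-1$. It is therefore compact on both spaces.

The Riesz–Schauder theory and the spectral mapping theorem show that $\mu$ is isolated and has a finite-dimensional spectral subspace. The operator $T-\mu$ is elliptic, so that subspace consists of smooth fields. Self-adjointness on $\mathscr H(D)$ excludes Jordan blocks. ∎

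The same cubic symbol identity appears in the theory of elastic Neumann–Poincaré operators [2].

*Proof of the first part of Theorem 1.3.* Suppose that the inclusion is neutral but not a confocal pair. By Proposition 2.3 and Theorem 1.2, we have $\kappa\in(-2,0)$ and $\Pi\neq0$. The field $\mathbf v=\mathbf w-Ax$ is harmonic in $D$, and $\nabla\mathbf v=\lambda\Pi$.

Extend $\boldsymbol\phi\in\mathscr H(D)$ to a field in $H^1(\mathbb R^3)$. By (2.1) and (2.5),
$$
\langle\Pi,\nabla\boldsymbol\phi\rangle=\langle X,\nabla\boldsymbol\phi\rangle=\lambda\langle\operatorname{tr}\Pi,\nabla\cdot\boldsymbol\phi\rangle+\lambda\langle\Pi-\Pi^{\mathsf T},\nabla\boldsymbol\phi\rangle .
$$
This says $\mathbf v=\lambda(I+T)\mathbf v$, that is, $T\mathbf v=-\kappa\mathbf v$. The assertion about accumulation points follows from Proposition 4.1. ∎

Conversely, eigenfields of $T$ can be used to build neutral inclusions.

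**Lemma 4.2** (Neutrality from an eigenfield). *Let $(D,\Omega)$ be a coated inclusion with $C^2$ boundaries, let $\kappa\in(-2,-1)$, and let $A$ be real symmetric. Suppose that $\mathbf v\in C^1(\overline D)$ is harmonic and non-constant, with $\mathcal M\mathbf v=-\kappa\,\partial_\nu\mathbf v$ on $\partial D$. Suppose that $\mathbf w\in C^1(\overline S)$ solves*
$$
\nabla\cdot\mathbf w=1,\quad \nabla\times\mathbf w=0\ \text{ in }S,\qquad \mathbf w=0\ \text{ on }\partial\Omega,\qquad \mathbf w=Ax+\mathbf v\ \text{ on }\partial D. \tag{4.2}
$$
*If the matrix*
$$
C=\frac{1-\operatorname{tr}A}{\kappa-1}\,I-A \tag{4.3}
$$
*is invertible, then the inclusion is neutral in the host $I+C^{-1}$. It is not a confocal pair.*

*Proof.* Extend $\mathbf w$ by $Ax+\mathbf v$ in $D$ and by zero outside $\Omega$, and put $\mathbf u=Cx+\mathbf w$. This field is continuous, and harmonic in $D$ and in $S$.

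In the shell, $\nabla\mathbf w$ is symmetric with trace one. Hence $\partial_\nu\mathbf w=\nu-\mathcal M\mathbf w$ on the shell side of both interfaces. On $\partial\Omega$ this gives $\partial_\nu\mathbf u=(C+I)\nu$, which equals the flux of $Cx$ in the host $I+C^{-1}$. On $\partial D$ it gives
$$
\partial_\nu\mathbf u\big|_S=(C+A)\nu+(1-\operatorname{tr}A)\nu+\kappa\,\partial_\nu\mathbf v=\kappa\,\partial_\nu\mathbf u\big|_D,
$$
by (4.3). Each component of $\mathbf u$ therefore solves $\nabla\cdot(\epsilon\nabla u)=0$. The rows of $C$ span all applied fields, so the inclusion is neutral.

Suppose that the pair were confocal. Then $\mathbf w-\nabla U$ would be divergence-free and curl-free outside $\overline D$, and zero near infinity. It would thus vanish outside $\overline D$. Hence $\mathbf v$ would be affine on $\partial D$, and so in $D$.

Write $\nabla\mathbf v=F\ne0$. The boundary condition becomes $(\operatorname{tr}F)I-F^{\mathsf T}=-\kappa F$. But the map $F\mapsto(\operatorname{tr}F)I-F^{\mathsf T}$ has only the eigenvalues $2$ and $\pm1$. This contradicts $-\kappa\in(1,2)$. ∎

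### 4.2. Spectral analysis on prolate spheroids

Call a vector field *axisymmetric* if it commutes with all orthogonal maps fixing $e_3$, including reflections. On a body of revolution, $T$ preserves such fields.

We use prolate spheroidal coordinates
$$
x_3=\xi\eta,\qquad r^2:=x_1^2+x_2^2=(\xi^2-1)(1-\eta^2).
$$
For $\xi>1$, let $D_\xi$ be the spheroid bounded by the corresponding coordinate surface. Let $P_n$ be the Legendre polynomial, and let $\eta_{n,j}\in(-1,1)$ be the $n-1$ zeros of $P_n'$. These zeros are symmetric about the origin, so we may put
$$
\Sigma_n(\xi)=\frac{\xi^2-1}{\xi}\,\frac{P_n''(\xi)}{P_n'(\xi)}=\frac{\xi^2-1}{\xi}\sum_j\frac1{\xi-\eta_{n,j}}=\sum_j\frac{\xi^2-1}{\xi^2-\eta_{n,j}^2}. \tag{4.4}
$$

**Proposition 4.3** (Axisymmetric eigenvalues). *On the axisymmetric part of $\mathscr H(D_\xi)$, the eigenvalues of $T$ are $-1$ and*
$$
\mu_n(\xi)=1+\frac1{1+\Sigma_n(\xi)},\qquad n\ge1 .
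$$
*Each $\mu_n(\xi)$ is simple. For $n\ge2$, it decreases strictly from $2$ to $1+1/n$ as $\xi$ runs through $(1,\infty)$. On a ball, the corresponding simple eigenvalues are $1+1/n$.*

*Proof.* The fields
$$
\mathbf a_n=P_n(\xi)P_n(\eta)\,e_3,\qquad \mathbf b_n=P_n'(\xi)P_n'(\eta)\,(x_1,x_2,0)
$$
are harmonic polynomials of degree $n$, built from the spheroidal harmonics of orders $0$ and $1$. Those with indices $1,\dots,n$ span the space $\mathcal P_n$ of axisymmetric harmonic polynomial fields of degree at most $n$, modulo constants.

On $\partial D_\xi$ we have $\partial_\nu h\,dS=(\xi^2-1)\,\partial_\xi h\,d\eta\,d\phi$. Hence the fields $\mathbf a_n,\mathbf b_n$ are mutually orthogonal in the Dirichlet inner product. They are complete, since harmonic polynomials are dense among harmonic $H^1$ functions on a convex domain.

We claim that $T\mathcal P_n\subset\mathcal P_n$. Write $\nu=\ell/|\ell|$ with $\ell$ a linear vector field. Consider the map $h\mapsto\ell\cdot\nabla h|_{\partial D_\xi}$ on harmonic polynomials of degree at most $n$, modulo constants. It is injective. Its values are restrictions of polynomials of degree at most $n$, with mean zero for the measure $dS/|\ell|$. Both spaces have dimension $(n+1)^2-1$, so the map is onto. For $\mathbf v\in\mathcal P_n$, the components of $|\ell|\mathcal M\mathbf v$ lie in the target space. The claim now follows from (4.1).

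By self-adjointness, each plane $\mathcal V_n=\operatorname{span}\{\mathbf a_n,\mathbf b_n\}$ is invariant. We also have
$$
\langle\nabla(I+T)\mathbf v,\nabla\mathbf v\rangle_D=\|\nabla\cdot\mathbf v\|_D^2+\|\nabla\times\mathbf v\|_D^2 .
$$
So the kernel of $I+T$ in $\mathcal P_n$ consists of gradients of axisymmetric harmonic polynomials, and has dimension $n$. Thus $-1$ occurs exactly once in each $\mathcal V_n$.

We find the other eigenvalue from the trace. The quadratic form (1.3) vanishes on $\mathbf a_n$. Write $\mathbf b_n=h\,e_r$, where $h=rP_n'(\xi)P_n'(\eta)$. On $\mathbf b_n$ the form equals
$$
\int_{D_\xi}\frac{2h\,\partial_rh}{r}=2\pi\xi\int_{-1}^1h^2\,d\eta ,
$$
with $h$ evaluated on the boundary in the last integral. Meanwhile,
$$
\|\nabla\mathbf b_n\|_{D_\xi}^2=2\pi(\xi^2-1)\int_{-1}^1h\,\partial_\xi h\,d\eta=2\pi\xi\,(1+\Sigma_n)\int_{-1}^1h^2\,d\eta .
$$
The trace of $T$ on $\mathcal V_n$ is therefore $1/(1+\Sigma_n)$, which gives the formula for $\mu_n$.

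The zeros of $P_n'$ and $P_{n+1}'$ interlace. The first sum in (4.4) thus shows that $\Sigma_{n+1}>\Sigma_n$, which proves simplicity. Each term of the second sum increases strictly from $0$ to $1$ with $\xi$, which proves the monotonicity. On a ball, the same computation with spherical harmonics gives the trace $1/n$. ∎

### 4.3. Deformation of confocal pairs

Let $D_0$ be a prolate spheroid or a ball, and let $\Omega_0$ be a larger confocal one. Denote their shell, Hessian and volume ratio by $S_0$, $A_0$ and $c_0$.

By (3.1), the field $\mathbf w_0=\nabla U_*$ is smooth on $\overline{S_0}$. Its gradient is symmetric with trace one, and its tangential derivatives are fixed by its boundary values. Consequently,
$$
\nabla\mathbf w_0=\nu\nu^{\mathsf T}\ \text{ on }\partial\Omega_0,\qquad \nabla\mathbf w_0=A_0+c_0\,\nu\nu^{\mathsf T}\ \text{ on }\partial D_0. \tag{4.5}
$$

All unknowns below are real and axisymmetric. For $f\in C^{2,\gamma}(\partial S_0)$, let $\theta_f\in C^{2,\gamma}(\mathbb R^3;\mathbb R^3)$ be a compactly supported axisymmetric extension of $f\nu$, depending linearly and boundedly on $f$. For small $f$, the diffeomorphism $\Phi_f=\mathrm{id}+\theta_f$ carries $(D_0,\Omega_0)$ to a strictly convex pair $(D_f,\Omega_f)$.

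**Lemma 4.4** (Persistence of eigenfields). *Fix $n\ge2$. For small $f$, the operator $T$ of $D_f$, acting on axisymmetric $C^{2,\gamma}$ traces, has exactly one eigenvalue $\mu(f)$ near the eigenvalue $\mu_n$ of $D_0$. There is a corresponding eigenfield $\mathbf v_f$ such that $\mu(f)$ and $\mathbf v_f\circ\Phi_f\in C^{2,\gamma}(\partial D_0)$ depend smoothly on $f$.*

*Proof.* Pull back (4.1) componentwise by $\Phi_f$. We obtain a conormal problem on $D_0$ with coefficient matrix
$$
(\det\nabla\Phi_f)\,(\nabla\Phi_f)^{-1}(\nabla\Phi_f)^{-\mathsf T}\in C^{1,\gamma}.
$$
Its datum is the pull-back of $\mathcal M\mathbf v\,dS$, which lies in $C^{1,\gamma}$ and has mean zero. Both depend smoothly on $f$.

By Schauder theory [8], the pulled-back operators form a smooth family on the fixed space $C^{2,\gamma}(\partial D_0)$ modulo constants. By Propositions 4.1 and 4.3, $\mu_n$ is isolated and algebraically simple on the axisymmetric subspace. Its Riesz projection thus keeps rank one and varies smoothly [14]. We choose representatives with mean zero on $\partial D_0$. ∎

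**Proposition 4.5** (Solvability in the shell). *Let $A=\operatorname{diag}(a,a,a')$ be near $A_0$, and let $t\in\mathbb R$ be near $0$. There is a continuous map $f=f(A,t)$, with $f(A_0,0)=0$, such that (4.2) is solvable on $(D_f,\Omega_f)$ with $\mathbf v=t\mathbf v_f$.*

*Proof.* Take as unknowns $f$ and $\mathbf z=\mathbf w\circ\Phi_f\in C^{2,\gamma}(\overline{S_0})$. We seek zeros of the map
$$
\mathcal F(\mathbf z,f;A,t)=\Big((\nabla\cdot\mathbf w)\circ\Phi_f-1,\ \ (\nabla\times\mathbf w)\circ\Phi_f,\ \ \mathbf z|_{\partial\Omega_0},\ \ (\mathbf z-A\Phi_f-t\,\mathbf v_f\circ\Phi_f)|_{\partial D_0}\Big).
$$
Its first component is an axisymmetric scalar in $C^{1,\gamma}(\overline{S_0})$. Its second is a rotation-invariant azimuthal field in $C^{1,\gamma}(\overline{S_0})$. The last two are axisymmetric boundary fields of class $C^{2,\gamma}$.

The map is smooth, by Lemma 4.4 and the identity $(\nabla\mathbf w)\circ\Phi_f=\nabla\mathbf z\,(\nabla\Phi_f)^{-1}$. It vanishes at $(\mathbf w_0,0;A_0,0)$.

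For a variation $(\dot{\mathbf z},\dot f)$, put $\mathbf y=\dot{\mathbf z}-(\nabla\mathbf w_0)\theta_{\dot f}$. The variation of $\nabla\mathbf z\,(\nabla\Phi_f)^{-1}$ is
$$
\nabla\mathbf y+(\theta_{\dot f}\cdot\nabla)\nabla\mathbf w_0,
$$
and the last term is symmetric and trace-free. By (4.5), the derivative of $\mathcal F$ in the unknowns is therefore
$$
(\mathbf y,\dot f)\longmapsto\big(\nabla\cdot\mathbf y,\ \ \nabla\times\mathbf y,\ \ (\mathbf y+\dot f\nu)|_{\partial\Omega_0},\ \ (\mathbf y+c_0\dot f\nu)|_{\partial D_0}\big). \tag{4.6}
$$

We show that (4.6) is onto, in three stages.

1. Extend the prescribed curl to a compactly supported, rotation-invariant azimuthal $C^{1,\gamma}$ field. Such a field is divergence-free. Its Biot–Savart integral is an axisymmetric $C^{2,\gamma}$ field with the required curl. After subtracting it, we may look for $\mathbf y=\nabla\psi$.
2. The remaining tangential boundary data are meridional and rotation-invariant. On each spheroid they are therefore the surface gradient of an axisymmetric $C^{3,\gamma}$ function. Solve the Dirichlet problem for $\psi$ with these boundary values and with $\Delta\psi$ equal to the prescribed divergence. Schauder theory gives $\psi\in C^{3,\gamma}(\overline{S_0})$.
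3. Choose $\dot f\in C^{2,\gamma}$ to match the normal boundary data.

In the kernel of (4.6), $\mathbf y$ is the gradient of a harmonic function that is constant on each boundary component, and $\mathbf y$ determines $\dot f$. The kernel is thus one-dimensional. The implicit function theorem, applied on a closed complement of the kernel, completes the proof. ∎

*Completion of the proof of Theorem 1.3.* Fix $\kappa\in(-2,-1)$, and choose $n\ge2$ with $1+1/n<-\kappa$. By Proposition 4.3, there is $\xi_0>1$ with $\mu_n(\xi_0)=-\kappa$.

Coat $D_\xi$ by increasing its squared semi-axes by a fixed $\delta>0$, and let $A(\xi)$ be the Hessian of the resulting pair. This matrix is negative definite with trace $1-c$, so it tends to zero with $\delta$. We may therefore fix $\delta$ so small that, for $\xi$ near $\xi_0$, the matrix $C$ of (4.3) is close to $(\kappa-1)^{-1}I$. Then $C$ is invertible, and the host $I+C^{-1}$ is close to $\kappa I$. In particular, the host is negative definite.

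Apply Proposition 4.5 at the pair with parameter $\xi_0$, and define the continuous function
$$
\Lambda(\xi,t)=\mu\big(f(A(\xi),t)\big).
$$
At $t=0$, problem (4.2) reduces to (1.2). Theorem 1.2 then shows that the core is a translate of a dilate of $D_\xi$. The spectrum of $T$ is unchanged by these operations, so $\Lambda(\xi,0)=\mu_n(\xi)$ for $\xi$ near $\xi_0$.

This function of $\xi$ is strictly monotone. For every small $t\neq0$, the intermediate value theorem gives $\xi$ near $\xi_0$ with $\Lambda(\xi,t)=-\kappa$. By Lemma 4.2, the resulting inclusion is neutral and is not a confocal pair. Dividing all three permittivities by $\kappa$ makes the core and the host positive, and the shell negative.

For the last assertion, start from a thinly coated ball, and keep $A=A_0$ fixed and scalar. For small $t\ne0$, set $\kappa=-\mu(f(A_0,t))$. This ratio tends to $-1-1/n$ as $t\to0$. The matrix $C$ is scalar, so Lemma 4.2 gives a neutral inclusion in an isotropic host that is not a pair of concentric balls. ∎

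**Remark.** The ratios $-1-1/n$ are the multipole plasmon resonances of a ball. They accumulate at $\kappa=-1$, the shape-independent resonance identified in [21]. □
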